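\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{contraction}{Contraction Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pz}{\mathbb{P}_0}
\newcommand{\post}{\bar{\Pi}}
\newcommand{\Ep}{\bar{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\plim}{\stackrel{P}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title{A Short Proof of the Renormalized Bernstein--von Mises Theorem\\ by Leaving Out One Observation}
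\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R{\o}mer's renormalized Bernstein--von Mises theorem (BvM) shows that credible ellipsoids for linear functionals in non-linear Gaussian regression can have exact asymptotic coverage, even when the efficient information vanishes.

We give a short, elementary proof. A leave-one-out recursion replaces the empirical process theory. Translation invariance of Lebesgue measure then gives the normal approximation and the first two posterior moments, without Laplace transforms.

The proof needs no entropy condition and yields convergence in total variation. For Darcy's problem, it covers rougher priors, larger approximation spaces and all square integrable test functions.
\end{abstract}

\section{Introduction}

Let $\theta\mapsto\G_\theta$ send a parameter in a Hilbert space $\Hh$ to a regression function. We observe
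\[
Y_i=\G_{\theta_0}(X_i)+\varepsilon_i,\qquad i\le N,
\]
with uniform design and Gaussian noise. The target is $\Psi\theta_0$, where $\Psi:\Hh\to\R^k$ is linear and bounded. A Gaussian prior on a subspace $E_D$ of growing dimension produces a posterior for $\Psi\theta$, with mean $\hat\Psi_N$ and covariance matrix $\hat\Sigma_N$. Are the credible ellipsoids built from these two statistics confidence sets?

If the information equation has a sufficiently regular solution, a positive answer comes from the semi-parametric BvM \cite{MNP,Nickl}. In Darcy's problem there may be no solution and no $\sqrt N$-consistent estimator \cite{NP}; see \cite{LCH} for minimax rates in the white noise model. R{\o}mer \cite{Romer} showed that coverage can survive this failure. He normalizes by the Cram\'er--Rao bound $\Sigma_N$ of the model $\theta_0+E_D$, allows $N\Sigma_N$ to diverge, and calls the result a renormalized BvM. We reprove it in the following form, made precise in Section~\ref{sec:main}.

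\begin{theorem}
Under the assumptions of \cite[Theorem~2.5]{Romer}, the posterior law of $\Sigma_N^{-1/2}(\Psi\theta-\hat\Psi_N)$ tends to $\mathcal N(0,I_k)$ in total variation, in probability, and $\Sigma_N^{-1/2}(\hat\Psi_N-\Psi\theta_0)$ tends to $\mathcal N(0,I_k)$ in distribution. The credible ellipsoids have exact asymptotic coverage.
\end{theorem}

The proof in \cite{Romer} follows the standard method of \cite{CR,MNP,Nickl}. Two applications of a chaining inequality expand the likelihood uniformly over a contraction set. A shift of the prior, and of that set, evaluates the Laplace transform of a conditioned posterior. Subsequence arguments give weak convergence and moments, and the conditioning is then removed. Rosa \cite{Rosa} recently replaced Laplace transforms by Stein's method, obtaining bounded Lipschitz estimates in terms of a remainder that has to be controlled in each model. His method differentiates the likelihood throughout the contraction set, which the hypotheses of \cite{Romer} do not permit.

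Our proof shows only that the remainder in the expansion is small \emph{in posterior mean square}. This has two advantages.
\begin{enumerate}
\item It is easier to prove. One observation changes the posterior very little, and removing it gives a one-line recursion in the sample size (Lemma~\ref{lem:loo}). No supremum of a random process appears.
\item It is all that is needed. A density that responds to shifts like a Gaussian, up to an error small in mean square, has a marginal that is nearly Gaussian in total variation and in its first two moments (Lemma~\ref{lem:normal}).
\end{enumerate}
Beyond its hypotheses, the general theorem uses only textbook probability.

Several ideas are borrowed. The normalization and the shift directions are those of \cite{Romer}, and shifting along a least favourable direction is the basis of \cite{CR}. Leaving out an observation is the cavity method \cite{Talagrand}. It also underlies moment bounds for stable learning algorithms \cite{BE,FV}, including Gibbs posteriors \cite{KCS}. Comparing two densities through their ratios at pairs of points comes from the classical proof of the parametric BvM \cite[Theorem~10.1]{vdV}. Passing from prior to posterior through a lower bound on the marginal likelihood is as in \cite{GGV}. Our contribution is the variance-sensitive recursion of Lemma~\ref{lem:loo} and its use, through Lemma~\ref{lem:normal}, in place of a uniform expansion.

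Section~\ref{sec:main} states the hypotheses, the steps of the argument and the two main theorems. Section~\ref{sec:app} treats Darcy's problem. The proofs follow the discussion, grouped by section.

\section{Main Results}\label{sec:main}

\subsection{Notation}

Let $\Hh$ have orthonormal basis $(e_j)$, and let $P_D$ project onto $E_D:=\mathrm{span}\{e_1,\dots,e_D\}$, where $D=D(N)\to\infty$. The parameter space $\Theta\subset\Hh$ is a linear subspace containing every $E_D$. Let $V$ be a Euclidean space, and give a Borel set $\X\subset\R^d$ of finite positive volume its uniform distribution. The forward map $\G$ sends $\Theta$ into $L^2=L^2(\X;V)$, and $\G_\theta(x)$ is jointly measurable. We write $|\cdot|$ for Euclidean norms.

\textit{Frequentist model}: Under $\Pz$, with expectation $\E_0$, the $X_i$ are uniform on $\X$, the $\varepsilon_i$ are standard Gaussian in $V$, all are independent, and $Y_i=\G_{\theta_0}(X_i)+\varepsilon_i$ for a fixed $\theta_0\in\Theta$. With $F_\theta:=\G_\theta-\G_{\theta_0}$, the log-likelihood ratio of the first $n$ observations is
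\begin{equation}\label{eq:lik}
\ell_n(\theta):=\sum_{i\le n}\Big(\langle\varepsilon_i,F_\theta(X_i)\rangle_V-\tfrac12|F_\theta(X_i)|^2\Big),\qquad \E_0e^{\ell_n(\theta)}=1.
\end{equation}
We put $\Psi\theta:=(\langle\theta,\psi_j\rangle_\Hh)_{j\le k}$ for linearly independent $\psi_1,\dots,\psi_k\in\Hh$.

\textit{Bayesian model}: The prior $\Pi_N$, with expectation $\E^\Pi$, has Lebesgue density on $E_D$ proportional to $\exp(-\frac12\|\theta\|_{\HN}^2)$, where $\|\cdot\|_{\HN}$ is a Euclidean norm. The posterior $\post$, with expectation $\Ep$, has the positive density
\[
\pi(\theta)\propto\exp\big(\ell_N(\theta)-\tfrac12\|\theta\|_{\HN}^2\big).
\]
Since $\ell_N\le\frac12\sum_i|\varepsilon_i|^2$, all its moments are finite. We write $\bar{\mathcal L}(U)$ for the posterior law of $U=U(\theta)$, and $\hat\Psi_N$, $\hat\Sigma_N$ for the mean and covariance matrix of $\bar{\mathcal L}(\Psi\theta)$.

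\textit{Limit notation}: Statements are for $N$ large, and $o_P$, $O_P$, $\plim$ refer to $\Pz$. Constants in $\lesssim$ do not depend on $N$. The law $\mathcal N(0,I_k)$ is denoted by $\gamma$ and its density by $\phi$.

\subsection{Hypotheses}\label{sec:hyp}

\begin{hypothesis}\label{h:lin}
The operator $\I:\Hh\to L^2$ is linear, bounded, and injective on each $E_D$. Moreover, $\sqrt N\|\theta_0-P_D\theta_0\|_\Hh\to0$.
\end{hypothesis}

We regard $\I$ as the derivative of $\G$ at $\theta_0$, with remainder $R_\theta:=F_\theta-\I(\theta-\theta_0)$. Injectivity says that $\mathcal I_D:=P_D\I^*\I|_{E_D}$ is invertible. For $t\in\R^k$, define
\[
\bar\psi_j:=\mathcal I_D^{-1}P_D\psi_j,\qquad
\Sigma_N:=\frac1N\big(\langle\psi_i,\bar\psi_j\rangle_\Hh\big)_{i,j\le k},\qquad
h_t:=\frac1N\sum_{j\le k}(\Sigma_N^{-1/2}t)_j\,\bar\psi_j\in E_D.
\]
In \cite{Romer}, the matrix $\Sigma_N^{-1/2}$ is written $\sqrt N i_D^{1/2}$, and $h_t$ is written $t^\intercal\boldsymbol h_N$.

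\begin{lemma}\label{lem:geo}
Under Hypothesis~\ref{h:lin},
\begin{equation}\label{eq:eig}
N^{-1}\lesssim\lmin(\Sigma_N)\le\lmax(\Sigma_N)\lesssim\big(N\lmin(\mathcal I_D)\big)^{-1}.
\end{equation}
There are deterministic vectors $\zeta_N\to0$ such that, for all $t,t'\in\R^k$ and $\theta\in E_D$,
\begin{equation}\label{eq:geo}
N\langle\I h_{t'},\I h_t\rangle_{L^2}=t^\intercal t',\qquad
N\langle\I(\theta-\theta_0),\I h_t\rangle_{L^2}=t^\intercal\big(\Sigma_N^{-1/2}\Psi(\theta-\theta_0)+\zeta_N\big).
\end{equation}
\end{lemma}

The next hypothesis asks that the posterior contracts and that the prior is flat along $h_t$. The last one limits the non-linearity on the contraction set. Let $v_N:=1+\E^\Pi|\Psi\theta|^2$.

\begin{hypothesis}\label{h:prior}
There are $a>0$, numbers $s_N\ge1$ and deterministic Borel sets $T_N\subset E_D$ with
\begin{enumerate}
\item[(a)] $\Pz\big(\int e^{\ell_N}d\Pi_N\ge e^{-as_N}\big)\to1$,
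\item[(b)] $(Ns_Nv_N)^2\,\post(T_N^c)\plim0$,
\item[(c)] $s_N\|h_t\|_{\HN}^2\to0$ for every $t\in\R^k$.
\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h:loc}
For every $t\in\R^k$ there are numbers $\delta_N\ge N^{-1/2}$, $\beta_N$ and $\sigma_N$ such that
\[
\|F_\theta\|_{L^2}\le\delta_N,\qquad\|F_\theta\|_{L^\infty}\le\beta_N,\qquad\|R_\theta\|_{L^2}\le\sigma_N\qquad\text{on }T_N\cup(T_N+h_t),
\]
and $N\delta_N\sigma_N\to0$, $\sqrt N\delta_N\beta_N\to0$.
\end{hypothesis}

In particular, $\sqrt N\sigma_N\to0$ and $\beta_N\to0$.

The main results of \cite{Romer} rest on its Hypotheses 1--4 and the assumptions of its Lemmas 2.1--2.4. The next lemma shows that we lose no generality. It plays no other role in the argument.

\begin{lemma}\label{lem:compare}
Those assumptions imply Hypotheses~\ref{h:lin}--\ref{h:loc} above.
\end{lemma}

\subsection{A Renormalized Bernstein--von Mises Theorem}\label{sec:bvm}

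Hypotheses~\ref{h:lin}--\ref{h:loc} are in force for the rest of Section~\ref{sec:main}. Define the score $\xi_N\in\R^k$ and the normalized functional $Z:E_D\to\R^k$ by
\[
t^\intercal\xi_N:=\sum_{i\le N}\langle\varepsilon_i,\I h_t(X_i)\rangle_V,\qquad
Z(\theta):=\Sigma_N^{-1/2}\Psi(\theta-\theta_0)+\zeta_N-\xi_N.
\]
By \eqref{eq:geo}, we have $Z(\theta+h_t)=Z(\theta)+t$.

\begin{lemma}\label{lem:clt}
$\xi_N\dlim\mathcal N(0,I_k)$.
\end{lemma}

The following inequality replaces empirical process theory. It is non-asymptotic and uses none of the hypotheses.

\begin{lemma}[Leave One Out]\label{lem:loo}
Let $\mu$ be a probability measure on a Borel set $T\subset E_D$, and let $d\mu_n\propto e^{\ell_n}d\mu$ be its posterior after $n$ observations. Let $\rho_\theta:\X\to V$ and $g_\theta:\X\to\R$ be jointly measurable, and put
\[
S_n(\theta):=\sum_{i\le n}\big(\langle\varepsilon_i,\rho_\theta(X_i)\rangle_V-g_\theta(X_i)+\E_0g_\theta(X_1)\big).
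\]
Suppose that $\|F_\theta\|_{L^\infty}\le1$, $\|F_\theta\|_{L^2}\le\delta$ and $\|\rho_\theta\|_{L^2}+\|g_\theta\|_{L^2}\le\tau$ on $T$, where $\delta\ge N^{-1/2}$. Then, with $C$ depending only on $\dim V$,
\[
\E_0\int S_N^2\,d\mu_N\le C(N\delta\tau)^2.
\]
\end{lemma}

We use it to compare the effect of a shift on $\pi$ with its effect on $\phi$. Define
\begin{equation}\label{eq:W}
W_t(\theta):=\log\frac{\pi(\theta+h_t)\,\phi(Z(\theta))}{\pi(\theta)\,\phi(Z(\theta)+t)}
=\log\frac{\pi(\theta+h_t)}{\pi(\theta)}+t^\intercal Z(\theta)+\frac{|t|^2}2.
\end{equation}

\begin{lemma}\label{lem:shift}
We have $\Ep[W_t^2\one_{T_N}]\plim0$ for every $t\in\R^k$, and $\Ep[(1+|Z|^2)\one_{T_N^c}]\plim0$.
\end{lemma}

These two limits force $Z$ to be asymptotically Gaussian, with no further input from the model.

\begin{lemma}\label{lem:normal}
We have $\dtv(\bar{\mathcal L}(Z),\gamma)\plim0$, $\Ep Z\plim0$ and $\Ep[ZZ^\intercal]\plim I_k$.
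\end{lemma}

Centering $Z$ gives the first main theorem, which contains \cite[Theorem~2.5]{Romer}.

\begin{theorem}[Renormalized BvM]\label{thm:bvm}
Under Hypotheses~\ref{h:lin}--\ref{h:loc},
\begin{align}
\dtv\Big(\bar{\mathcal L}\big(\Sigma_N^{-1/2}(\Psi\theta-\hat\Psi_N)\big),\,\mathcal N(0,I_k)\Big)&\plim0,\label{eq:bvm1}\\
\Sigma_N^{-1/2}(\hat\Psi_N-\Psi\theta_0)&\dlim\mathcal N(0,I_k),\label{eq:bvm2}\\
\Gamma_N:=\Sigma_N^{-1/2}\hat\Sigma_N\Sigma_N^{-1/2}&\plim I_k.\label{eq:bvm3}
\end{align}
\end{theorem}

\subsection{Validity of Credible Sets}\label{sec:cred}

For large $N$, the map $\Psi$ sends $E_D$ onto $\R^k$, so $\hat\Sigma_N$ is invertible. The second main theorem contains \cite[Theorem~2.8 and Corollary~2.9]{Romer}.

\begin{theorem}[Credible Ellipsoids]\label{thm:cred}
Assume Hypotheses~\ref{h:lin}--\ref{h:loc}. Let $q$ be the $p$-quantile of $\chi_k^2$, where $0<p<1$, and let
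\[
C_N:=\big\{x\in\R^k:(x-\hat\Psi_N)^\intercal\hat\Sigma_N^{-1}(x-\hat\Psi_N)\le q_N\big\}.
\]
Here either $q_N=q$, or $q_N$ is a statistic with $\post(\Psi\theta\in C_N)=p$. Then $\Pz(\Psi\theta_0\in C_N)\to p$ and
\[
\mathrm{diam}(C_N)=(2+o_P(1))\sqrt{q\,\lmax(\Sigma_N)}\lesssim\frac{1+o_P(1)}{\sqrt{N\lmin(\mathcal I_D)}}.
\]
\end{theorem}

For $k=1$, the second choice of $q_N$ makes $C_N$ the level $p$ credible interval centered at $\hat\Psi_N$.

\section{Applications}\label{sec:app}

\subsection{Setting}

Let $\X\subset\R^d$, $d\le3$, be a bounded smooth domain, and take $\Hh=L^2(\X)$ and $V=\R$. Any known noise variance can be absorbed into the inner product of $V$. Let $(\lambda_j,e_j)$ be the Dirichlet eigenpairs of $-\Delta$ in increasing order, and put $\|x\|_{\tilde H^m}^2:=\sum_j\lambda_j^m\langle x,e_j\rangle^2$. The space $\Theta$ consists of those $\theta\in C^\infty(\bar\X)$ for which every $\Delta^n\theta$, $n\ge0$, vanishes on $\partial\X$. All the norms $\tilde H^m$ are finite on $\Theta$, and for integer $m$ they dominate the Sobolev norms $H^m$. For an integer $\alpha$, set
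\[
\epsilon_N:=N^{-\alpha/(2\alpha+d)},\qquad s_N:=N\epsilon_N^2,\qquad\|\cdot\|_{\HN}^2:=s_N\|\cdot\|_{\tilde H^\alpha}^2.
\]
This is the prior of \cite[Section~3.1]{Romer}.

\subsection{Darcy's Problem}\label{sec:darcy}

Given a strictly positive $f\in C^\infty(\bar\X)$ and $g\in C^\infty(\partial\X)$, let $\G_\theta=u_\theta$ solve
\[
\nabla\cdot(e^\theta\nabla u_\theta)=f\ \text{ in }\X,\qquad u_\theta=g\ \text{ on }\partial\X.
\]

\begin{theorem}\label{thm:darcy}
Let $\theta_0\in\Theta$, let $\psi_1,\dots,\psi_k\in L^2(\X)$ be linearly independent, and let $\alpha\ge10$. Suppose that $N^l\lesssim D\lesssim N^r$ with
\[
0<l\le r<\frac{d(2\alpha-d)}{(4\alpha+2d)(\alpha+3)}.
\]
Then Theorems~\ref{thm:bvm} and~\ref{thm:cred} apply, and $\mathrm{diam}(C_N)\lesssim(1+o_P(1))D^{3/d}/\sqrt N$.
\end{theorem}

This contains \cite[Theorem~3.1]{Romer}, which requires $\psi_j\in\Theta$, $\alpha\ge14$ and $r<d^2/((4\alpha+2d)(\alpha+6))$.

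\section{Discussion}

The following assumptions of \cite{Romer} are no longer needed:
\begin{enumerate}
\item The four entropy conditions in its Lemma~2.2. We keep only a consequence of one of them, the bound on $\beta_N$.
\item The Lipschitz bound for $R_\theta$ in $L^\infty$, and the $L^\infty$ bound for $\I\bar\psi_j$ in its Lemma~2.1.
\item The rate for $\|\psi_j-P_D\psi_j\|_\Hh$ in its Lemma~2.3.
\end{enumerate}
We do not obtain the uniform likelihood expansion that serves as an intermediate step there. The efficient BvM \cite[Theorem~2.6]{Romer} is deduced from the conclusions of the renormalized one, so it also holds under our hypotheses together with its own conditions on the information equation.

\section*{Proofs for Section~\ref{sec:hyp}}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
For $x\in\R^k$, let $\psi_x:=\sum_jx_j\psi_j$. Then $Nx^\intercal\Sigma_Nx=\langle P_D\psi_x,\mathcal I_D^{-1}P_D\psi_x\rangle_\Hh$ lies between $\|P_D\psi_x\|_\Hh^2/\|\I\|_{\rm op}^2$ and $\|\psi_x\|_\Hh^2/\lmin(\mathcal I_D)$. The Gram matrix of $(P_D\psi_j)$ converges to that of $(\psi_j)$, which is positive definite. This proves \eqref{eq:eig}.

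For $y\in E_D$ we have $\langle\I y,\I\bar\psi_j\rangle_{L^2}=\langle y,\psi_j\rangle_\Hh$. Hence the linear form
\[
y\mapsto N\langle\I y,\I h_t\rangle_{L^2}-t^\intercal\Sigma_N^{-1/2}\Psi y
\]
vanishes on $E_D$. Taking $y=h_{t'}$, for which $\Psi y=\Sigma_N^{1/2}t'$, gives the first identity in \eqref{eq:geo}. By that identity and \eqref{eq:eig}, the form has norm $O(\sqrt N|t|)$ on $\Hh$. Its value at $\theta-\theta_0$ equals its value at $P_D\theta_0-\theta_0$, which we call $t^\intercal\zeta_N$. Hypothesis~\ref{h:lin} gives $\zeta_N\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We first list what we use from the assumptions of \cite{Romer}. They involve a norm $\|\cdot\|_{\mathcal R}$, a rate $\delta_N^\G=N^{-r_1}$ with $0<r_1<1/2$, the numbers $s_N=N(\delta_N^\G)^2$, and the sets
\[
\Theta_{N,M}=\{\theta\in E_D:\|F_\theta\|_{L^2}\le M\delta_N^\G,\ \|\theta\|_{\mathcal R}\le M\}.
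\]
They include our Hypothesis~\ref{h:lin} and, for all $M$, $t$ and $j$, the following.
\begin{enumerate}
\item[(i)] For some $M_0$ and $0<a<b$, Hypothesis~\ref{h:prior}(a) holds and $\post(\Theta_{N,M_0}^c)=O_P(e^{-bs_N})$.\footnote{Hypothesis~1 of \cite{Romer} is worded in terms of auxiliary subsets of $\Theta_{N,M_0}$. We take it in the form in which it is invoked there, in the proof of Lemma~2.4.} Also $Ne^{-(b-a)s_N}\E^\Pi\|\theta\|_\Hh^4\to0$.
\item[(ii)] $\delta_N^\G\|\bar\psi_j\|_{\HN}\to0$, $\|\bar\psi_j\|_{\mathcal R}=o(\sqrt N)$, and $\sup_{\theta\in\Theta_{N,M}}\|\G_{\theta+h_t}-\G_\theta\|_{L^2}=o(\delta_N^\G)$.
\item[(iii)] On $\Theta_{N,M}$, $\|\theta-\theta_0\|_\Hh\lesssim\delta_N^\Hh$ and $\|R_\theta\|_{L^2}\lesssim\sigma_N$, where $N(\sigma_N^2+\sigma_N\delta_N^\Hh)\to0$.
\item[(iv)] On $\Theta_{N,M}$, $d_\Theta(\theta,\theta_0)\lesssim\delta_N^\Theta$ and $\|\G_\theta-\G_{\theta'}\|_{L^\infty}\lesssim g_Nd_\Theta(\theta,\theta')$ for a metric $d_\Theta$. Also $\sqrt Ng_N^2\delta_N^\Theta J_N(\delta_N^\Theta)\to0$, where $J_N(x)$ dominates an entropy integral that is at least $x\sqrt{\log2}$.
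\end{enumerate}

Take $T_N=\Theta_{N,M_0}$. Hypothesis~\ref{h:prior}(b) follows from (i), since
\[
(Ns_Nv_N)^2e^{-bs_N}\lesssim Ns_N^2e^{-as_N}\cdot Ne^{-(b-a)s_N}\big(1+\E^\Pi\|\theta\|_\Hh^4\big)\to0.
\]
By \eqref{eq:eig}, $h_t$ is a combination of the $\bar\psi_j$ with coefficients $O(N^{-1/2})$. So (ii) gives Hypothesis~\ref{h:prior}(c), and also $T_N\cup(T_N+h_t)\subset\Theta_{N,M}$ for $M:=M_0+1$.

By (iv), the set $\G(\Theta_{N,2M})$ has $L^\infty$-diameter $\omega_N\lesssim g_N\delta_N^\Theta=o(N^{-1/4})$. As $\theta_0$ need not lie in $E_D$, we connect it to this set. The intersection $\Theta_{N,2M}\cap\Theta_{2N,2M}$ contains $\Theta_{N,M}$ if $D(N)\le D(2N)$, and $\Theta_{2N,M}$ otherwise, so by (i) it is non-empty. Thus consecutive sets $\G(\Theta_{2^iN,2M})$, $i\ge0$, overlap, and they shrink to $\G_{\theta_0}$ in $L^2$. It follows that
\[
\beta_N:=\sup_{\theta\in\Theta_{N,M}}\|F_\theta\|_{L^\infty}\le\sum_{i\ge0}\omega_{2^iN}=o(N^{-1/4}).
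\]
Let $\delta_N:=N^{-1/2}+\sup_{\Theta_{N,M}}\|F_\theta\|_{L^2}$. The supremum is at most $\beta_N$, and by (iii) it is $O(\delta_N^\Hh+\sigma_N)$. Hence $\sqrt N\delta_N\beta_N\le\beta_N+\sqrt N\beta_N^2\to0$ and $N\delta_N\sigma_N\to0$. This is Hypothesis~\ref{h:loc}, after multiplying $\sigma_N$ by a constant.
\end{proof}

\section*{Proofs for Section~\ref{sec:bvm}}

For fixed $t$ and $\theta\in T_N$, put
\[
\rho_\theta:=R_{\theta+h_t}-R_\theta,\qquad \nu_\theta:=F_{\theta+h_t}-F_\theta=\I h_t+\rho_\theta.
\]
By Hypothesis~\ref{h:loc} and \eqref{eq:geo}, uniformly on $T_N$,
\begin{equation}\label{eq:incr}
\|\rho_\theta\|_{L^2}\le2\sigma_N=o(N^{-1/2}),\qquad\|\nu_\theta\|_{L^\infty}\le2\beta_N\to0,\qquad\sqrt N\|\nu_\theta\|_{L^2}\to|t|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Fix $t$ and choose any $\theta\in T_N$. By \eqref{eq:incr} and Chebyshev's inequality,
\[
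t^\intercal\xi_N=\sum_{i\le N}\langle\varepsilon_i,\nu_\theta(X_i)\rangle_V+o_P(1).
\]
Given the design, this sum is centered Gaussian with variance $\sum_i|\nu_\theta(X_i)|^2$. The latter has mean $N\|\nu_\theta\|_{L^2}^2\to|t|^2$ and variance at most $4\beta_N^2N\|\nu_\theta\|_{L^2}^2\to0$. So $t^\intercal\xi_N\dlim\mathcal N(0,|t|^2)$ for every $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loo}]
Let $m_n:=\E_0\int S_n^2\,d\mu_n$. Fix $1\le n\le N$. Denote the $n$th summands of $S_n(\theta)$ and $\ell_n(\theta)$ by $f_\theta$ and $l_\theta$. Bayes' formula gives
\[
d\mu_n=K_\theta\,d\mu_{n-1},\qquad K_\theta:=\frac{e^{l_\theta}}{\int e^{l_{\theta'}}\,d\mu_{n-1}(\theta')}.
\]
With $A:=1+|\varepsilon_n|$, we have $|l_\theta|\le A|F_\theta(X_n)|\le A$. The denominator is thus at least $e^{-A}$, and $|e^{l_\theta}-e^{l_{\theta'}}|\le e^A(|l_\theta|+|l_{\theta'}|)$. Therefore
\[
K_\theta\le e^{2A},\qquad|K_\theta-1|\le Ae^{2A}\Big(|F_\theta(X_n)|+\int|F_{\theta'}(X_n)|\,d\mu_{n-1}(\theta')\Big).
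\]
Iterating the first bound shows that $m_n<\infty$.

Let $\E_n$ integrate over $(X_n,\varepsilon_n)$ only. Then $\E_nf_\theta=0$, and $|f_\theta|$ is at most $A$ times a function of $X_n$ with $L^2$ norm at most $\tau$. Since $A$ and $X_n$ are independent, Cauchy--Schwarz gives, with $c:=2\E_0[A^2e^{2A}]\ge1$,
\[
\E_n[f_\theta^2K_\theta]\le c\tau^2,\qquad|\E_n[f_\theta K_\theta]|=|\E_n[f_\theta(K_\theta-1)]|\le c\tau\delta.
\]
Both $S_n$ and $\mu_n$ are symmetric in the $n$ observations, while $S_{n-1}$ and $\mu_{n-1}$ do not involve the last one. Hence
\[
m_n=n\,\E_0\int f_\theta S_n\,d\mu_n
=n\,\E_0\int\big(\E_n[f_\theta^2K_\theta]+S_{n-1}\E_n[f_\theta K_\theta]\big)\,d\mu_{n-1}
\le cn\tau^2+cn\tau\delta\sqrt{m_{n-1}}.
\]
Put $x:=N\delta\tau$. As $N\delta^2\ge1$, we get $m_n\le cx^2+cx\sqrt{m_{n-1}}$. Starting from $m_0=0$, induction gives $m_n\le(2cx)^2$ for all $n\le N$.
\end{proof}

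\begin{proof}[Proof of Lemma~\ref{lem:shift}]
\textit{Linear forms}: Any deterministic linear forms $\varphi=\varphi_N$ on $E_D$ satisfy
\begin{equation}\label{eq:linear}
\Ep\varphi^4=O_P\big((s_N\E^\Pi\varphi^2)^2\big).
\end{equation}
Indeed, let $m:=\lceil2s_N\rceil$. By \eqref{eq:lik}, the integral $\int\varphi^{2m}e^{\ell_N}d\Pi_N$ has mean $\E^\Pi\varphi^{2m}\le(2m\E^\Pi\varphi^2)^m$. By Markov's inequality and Hypothesis~\ref{h:prior}(a), $\Ep\varphi^{2m}=O_P(e^{as_N}(2m\E^\Pi\varphi^2)^m)$. Now use $\Ep\varphi^4\le(\Ep\varphi^{2m})^{2/m}$.

\textit{Outside $T_N$}: Apply \eqref{eq:linear} to the coordinates of $\Psi$. Together with \eqref{eq:eig} and $\xi_N=O_P(1)$, this gives $\Ep(1+|Z|^2)^2=O_P((Ns_Nv_N)^2)$. The second claim follows from Cauchy--Schwarz and Hypothesis~\ref{h:prior}(b).

\textit{Inside $T_N$}: Let $g_\theta:=\frac12(|F_{\theta+h_t}|^2-|F_\theta|^2)$, and form $S_N$ from $\rho_\theta$ and $g_\theta$ as in Lemma~\ref{lem:loo}. By \eqref{eq:lik},
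\[
\ell_N(\theta+h_t)-\ell_N(\theta)=t^\intercal\xi_N+S_N(\theta)-\tfrac N2\big(\|F_{\theta+h_t}\|_{L^2}^2-\|F_\theta\|_{L^2}^2\big).
\]
Replace $F_\theta$ and $F_{\theta+h_t}$ in the last term by their linearizations. This changes it by at most $N\sigma_N(2\delta_N+\sigma_N)\to0$. By \eqref{eq:geo}, we conclude that
\[
\tfrac N2\big(\|F_{\theta+h_t}\|_{L^2}^2-\|F_\theta\|_{L^2}^2\big)=t^\intercal(Z(\theta)+\xi_N)+\tfrac12|t|^2+o(1).
\]
Inserting both displays into \eqref{eq:W} gives, uniformly on $T_N$,
\[
W_t(\theta)=S_N(\theta)-\langle\theta,h_t\rangle_{\HN}-\tfrac12\|h_t\|_{\HN}^2+o(1).
\]
The form $\langle\theta,h_t\rangle_{\HN}$ has prior variance $\|h_t\|_{\HN}^2$. By \eqref{eq:linear} and Hypothesis~\ref{h:prior}(c), both prior terms therefore have posterior mean square $o_P(1)$.

Finally, $|g_\theta|\le\beta_N|\nu_\theta|$, so \eqref{eq:incr} lets us apply Lemma~\ref{lem:loo} with $\mu=\Pi_N(\cdot\mid T_N)$, $\delta=\delta_N$ and $\tau\lesssim\sigma_N+\beta_N/\sqrt N$. Here $\mu_N=\post(\cdot\mid T_N)$, and thus
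\[
\E_0\Ep[S_N^2\one_{T_N}]\le\E_0\int S_N^2\,d\mu_N\lesssim\big(N\delta_N\sigma_N+\sqrt N\delta_N\beta_N\big)^2\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
\textit{Tails}: Let $L_t(\theta):=\log(\pi(\theta+h_t)/\pi(\theta))$. Translation invariance gives $\Ep e^{L_t}=1$, so $\Ep(L_t^+)^4\le24$. Let $t$ run over the $2k$ signed coordinate vectors. By \eqref{eq:W}, $-t^\intercal Z=L_t+\frac12-W_t$. Since $|Z|\le\sum_t(-t^\intercal Z)^+$,
\[
|Z|\le U+U',\qquad U:=\sum_t\big(L_t^++\tfrac12\big),\qquad U':=\one_{T_N}\sum_t|W_t|+\one_{T_N^c}|Z|.
\]
Here $\Ep U^4\le C_k$ for a constant $C_k$, and $\Ep(U')^2\plim0$ by Lemma~\ref{lem:shift}. At each point, $|Z|\le2U$ or $|Z|\le2U'$. So for every $K\ge1$,
\begin{equation}\label{eq:ui}
\Ep\big[|Z|^2\one_{|Z|>K}\big]\le16K^{-2}\,\Ep U^4+4\,\Ep(U')^2\le16C_kK^{-2}+o_P(1).
\end{equation}

\textit{Total variation}: Let $B\subset\R^k$ be a Borel set. Insert $1=\int\phi(Z(\theta)-t)\,dt$, and substitute $\theta+h_t$ for $\theta$:
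\begin{align*}
\post(Z\in B)&=\iint\one_B(Z(\theta)+t)\,\phi(Z(\theta))\,\pi(\theta+h_t)\,d\theta\,dt\\
&=\int\Ep\big[\one_B(Z+t)\,\phi(Z+t)\,e^{W_t}\big]\,dt.
\end{align*}
Without the factor $e^{W_t}$, the last integral equals $\gamma(B)$. Subtract, use $1-e^w\le1\wedge|w|$, and take the supremum over $B$. Since $\phi\le1$,
\begin{align*}
\dtv(\bar{\mathcal L}(Z),\gamma)&\le\int\Ep\big[(1\wedge|W_t|)\,\phi(Z+t)\big]\,dt\\
&\le\int_{|t|\le2K}\Ep[1\wedge|W_t|]\,dt+\post(|Z|>K)+\gamma(|z|>K).
\end{align*}
By Lemma~\ref{lem:shift}, $\E_0\Ep[1\wedge|W_t|]\to0$ for each $t$. By bounded convergence, the first term then tends to zero in mean. By \eqref{eq:ui}, the other two are made small by taking $K$ large.

\textit{Moments}: Convergence in total variation gives convergence of the first two moments restricted to $\{|Z|\le K\}$. The bound \eqref{eq:ui} removes the restriction as $K\to\infty$.
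\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
By the definition of $Z$,
\[
\Sigma_N^{-1/2}(\Psi\theta-\hat\Psi_N)=Z-\Ep Z,\qquad\Sigma_N^{-1/2}(\hat\Psi_N-\Psi\theta_0)=\xi_N-\zeta_N+\Ep Z,
\]
and $\Gamma_N$ is the posterior covariance matrix of $Z$. Apply Lemmas~\ref{lem:clt} and~\ref{lem:normal}, noting that $\dtv(\mathcal N(m,I_k),\gamma)\le|m|$.
\end{proof}

\section*{Proofs for Section~\ref{sec:cred}}

\begin{proof}[Proof of Theorem~\ref{thm:cred}]
A point $x$ lies in $C_N$ exactly when $y=\Sigma_N^{-1/2}(x-\hat\Psi_N)$ satisfies $y^\intercal\Gamma_N^{-1}y\le q_N$.

Take $x=\Psi\theta$. By \eqref{eq:bvm1}, \eqref{eq:bvm3} and Scheff\'e's lemma, the posterior law of $y$ is within $o_P(1)$ of $\mathcal N(0,\Gamma_N)$ in total variation. So $\post(\Psi\theta\in C_N)=\chi_k^2([0,q_N])+o_P(1)$, and $q_N\plim q$ for either choice of $q_N$.

Take $x=\Psi\theta_0$. By \eqref{eq:bvm2} and \eqref{eq:bvm3}, $y^\intercal\Gamma_N^{-1}y\dlim\chi_k^2$. Slutsky's lemma gives the coverage.

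Lastly, $\mathrm{diam}(C_N)^2=4q_N\lmax(\hat\Sigma_N)$, and $\lmax(\hat\Sigma_N)/\lmax(\Sigma_N)$ lies between the extreme eigenvalues of $\Gamma_N$. Conclude by \eqref{eq:bvm3} and \eqref{eq:eig}.
\end{proof}

\section*{Proofs for Section~\ref{sec:darcy}}

We use standard elliptic theory \cite[Appendix~A]{Nickl}. The solutions $u_\theta$ are bounded in $H^{\alpha+1}$ when $\theta$ is bounded in $H^\alpha$. The operator $L:=\nabla\cdot(e^{\theta_0}\nabla\,\cdot\,)$ is an isomorphism from $H^{m+1}\cap H_0^1$ to $H^{m-1}$ for every integer $m\ge0$. Weyl's law states that $\lambda_j\asymp j^{2/d}$. Define
\[
\I h:=-L^{-1}\nabla\cdot(he^{\theta_0}\nabla u_{\theta_0}),
\]
which is bounded from $H^m$ to $H^{m+1}$. The estimates below are of a known kind \cite{Nickl}, and we recall the short argument.

\begin{lemma}\label{lem:pde}
Uniformly over $\theta$ in $\tilde H^\alpha$-bounded subsets of $\Theta$, the map $\G$ is Lipschitz from $L^2$ to $L^2$, and $\eta:=\theta-\theta_0$ satisfies
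\[
\|F_\theta\|_{L^\infty}\lesssim\|\eta\|_{\tilde H^2},\qquad\|R_\theta\|_{L^2}\lesssim\|\eta\|_{\tilde H^2}^2,\qquad\|\eta\|_{L^2}\lesssim\|F_\theta\|_{L^2}^{(\alpha-1)/(\alpha+1)}.
\]
For $h\in\Theta$ and $m\in\{3,\alpha\}$,
\begin{equation}\label{eq:stab}
\|h\|_{L^2}\lesssim\|\I h\|_{L^2}^{(m-1)/(m+1)}\|h\|_{\tilde H^m}^{2/(m+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting two equations gives
\[
\nabla\cdot\big(e^{\theta'}\nabla(u_\theta-u_{\theta'})\big)=-\nabla\cdot\big((e^\theta-e^{\theta'})\nabla u_\theta\big).
\]
Testing against $u_\theta-u_{\theta'}$ proves the Lipschitz bound. Taking $\theta'=\theta_0$ shows that $\|F_\theta\|_{H^2}\lesssim\|\eta\|_{H^1}$ and
\[
LR_\theta=-\nabla\cdot\big[(e^\eta-1-\eta)e^{\theta_0}\nabla u_{\theta_0}+(e^\theta-e^{\theta_0})\nabla F_\theta\big].
\]
The bracket has $L^2$ norm $O(\|\eta\|_{L^\infty}\|\eta\|_{H^1})$. As $H^2\subset L^\infty$, the bounds on $F_\theta$ and $R_\theta$ follow.

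If $w$ is smooth and vanishes on $\partial\X$, integration by parts gives $\int w\,\nabla\cdot(we^\theta\nabla u_\theta)=\frac12\int fw^2$. Hence $\|w\|_{L^2}\lesssim\|\nabla\cdot(we^\theta\nabla u_\theta)\|_{L^2}$. The choice $w=1-e^{-\eta}$ gives $\|\eta\|_{L^2}\lesssim\|F_\theta\|_{H^2}$. The choice $\theta=\theta_0$, $w=h$ gives $\|h\|_{L^2}\lesssim\|\I h\|_{H^2}$. Now interpolate $H^2$ between $L^2$ and $H^{\alpha+1}$ or $H^{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darcy}]
\textit{Hypothesis~\ref{h:lin}}: On $E_D$ we have $\|h\|_{\tilde H^m}\lesssim D^{m/d}\|h\|_{L^2}$. So \eqref{eq:stab} with $m=3$ gives $\|h\|_{L^2}\lesssim D^{3/d}\|\I h\|_{L^2}$, that is, $\lmin(\mathcal I_D)\gtrsim D^{-6/d}$. This proves injectivity, and it turns the diameter bound of Theorem~\ref{thm:cred} into the stated one. Since $\theta_0\in\Theta$ and $D\gtrsim N^l$, the error $\|\theta_0-P_D\theta_0\|_{L^2}$ decays faster than any power of $N$.

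\textit{Hypothesis~\ref{h:prior}}: As $\|\I h_t\|_{L^2}=|t|/\sqrt N$, the condition on $r$ gives
\[
\sqrt{s_N}\|h_t\|_{\HN}=s_N\|h_t\|_{\tilde H^\alpha}\lesssim s_ND^{(\alpha+3)/d}N^{-1/2}\to0,
\]
which is (c). For (a) and (b), we apply the Contraction Theorem below with $B_N:=\{\theta\in E_D:\|\theta\|_{\tilde H^\alpha}\le M_1\}$ and $M_1$ large. Note that $D\log N=o(s_N)$, because $r<d/(2\alpha+d)$.

The $\tilde H^\alpha$-ball in $E_D$ of radius $\epsilon_N^2$ around $P_D\theta_0$ lies in $B_N$, and $\|F_\theta\|_{L^2}\le\epsilon_N$ on it by Lemma~\ref{lem:pde}. Bounding the prior density from below shows that its mass is at least
\[
\exp\big(-\tfrac12s_N(\|\theta_0\|_{\tilde H^\alpha}+1)^2-O(D\log N)\big)\ge e^{-As_N},
\]
with $A$ independent of $M_1$. Next, $s_N\|\theta\|_{\tilde H^\alpha}^2\sim\chi_D^2$ under the prior, so $\Pi_N(B_N^c)\le2^{D/2}e^{-M_1^2s_N/4}$. Lastly, $\G(B_N)$ is a Lipschitz image of a bounded subset of $E_D$, so it is covered by $e^{O(D\log N)}$ balls of radius $\epsilon_N$. Since $v_N$ is bounded, (a) and (b) hold with $T_N=\{\theta\in B_N:\|F_\theta\|_{L^2}\le M\epsilon_N\}$.

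\textit{Hypothesis~\ref{h:loc}}: We have seen that $\|h_t\|_{\tilde H^\alpha}\to0$, so $T_N\cup(T_N+h_t)$ is bounded in $\tilde H^\alpha$. On this set $\|\theta-\theta_0\|_{L^2}\lesssim\epsilon_N^{(\alpha-1)/(\alpha+1)}$, by Lemma~\ref{lem:pde} on $T_N$ and by \eqref{eq:stab} with $m=\alpha$ for $h_t$. Interpolation gives
\[
\|\theta-\theta_0\|_{\tilde H^2}\lesssim\epsilon_N^\kappa,\qquad\kappa:=\frac{(\alpha-1)(\alpha-2)}{\alpha(\alpha+1)}>\frac12.
\]
We may thus take $\beta_N\asymp\epsilon_N^\kappa$ and $\sigma_N\asymp\epsilon_N^{2\kappa}$. Since $\|F_{\theta+h_t}-F_\theta\|_{L^2}\le|t|/\sqrt N+2\sigma_N$ on $T_N$, we may also take $\delta_N\asymp\epsilon_N$. Both required limits follow from $N\epsilon_N^{1+2\kappa}\to0$. This is equivalent to $2(\alpha-1)(\alpha-2)>(\alpha+1)(\alpha+d)$, which holds for $\alpha\ge10$ and $d\le3$.
\end{proof}

\section*{General Results}

The following is the contraction theorem of \cite{GGV}, in the form for Gaussian regression given in \cite[Section~1.3, in particular Theorem~1.3.2 and Lemma~1.3.3]{Nickl}. We use it only to check Hypothesis~\ref{h:prior} for Darcy's problem.

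\begin{contraction}
Let $\epsilon_N\to0$ and $s_N=N\epsilon_N^2\to\infty$. Let $B_N\subset E_D$ be Borel sets such that $\|\G_\theta\|_{L^\infty}$ is bounded on $B_N\cup\{\theta_0\}$, uniformly in $N$. Suppose that, for some $A>0$ and all large $N$,
\begin{enumerate}
\item $\Pi_N(\theta\in B_N:\|F_\theta\|_{L^2}\le\epsilon_N)\ge e^{-As_N}$,
\item $\Pi_N(B_N^c)\le e^{-(A+4)s_N}$,
\item $\G(B_N)$ is covered by at most $e^{s_N}$ balls of radius $\epsilon_N$ in $L^2$.
\end{enumerate}
Then $\Pz\big(\int e^{\ell_N}d\Pi_N\ge e^{-(A+2)s_N}\big)\to1$, and for some $M>0$,
\[
\post\big(\theta\in B_N:\|F_\theta\|_{L^2}\le M\epsilon_N\big)=1-O_P(e^{-s_N}).
\]
\end{contraction}

\begin{thebibliography}{99}

\bibitem{BE} O. Bousquet and A. Elisseeff (2002). Stability and generalization. \emph{J. Mach. Learn. Res.} \textbf{2}, 499--526.

\bibitem{CR} I. Castillo and J. Rousseau (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} \textbf{43}, 2353--2383.

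\bibitem{FV} V. Feldman and J. Vondr\'ak (2018). Generalization bounds for uniformly stable algorithms. \emph{Advances in Neural Information Processing Systems} \textbf{31}.

\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28}, 500--531.

\bibitem{KCS} I. Kuzborskij, N. Cesa-Bianchi and C. Szepesv\'ari (2019). Distribution-dependent analysis of Gibbs-ERM principle. arXiv:1902.01846.

\bibitem{LCH} Y. Liu, X. Chang and Q. Hu (2026). Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290.

\bibitem{MNP} F. Monard, R. Nickl and G. P. Paternain (2021). Statistical guarantees for Bayesian uncertainty quantification in nonlinear inverse problems with Gaussian process priors. \emph{Ann. Statist.} \textbf{49}, 3255--3298.

\bibitem{Nickl} R. Nickl (2023). \emph{Bayesian Non-linear Statistical Inverse Problems}. EMS Press.

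\bibitem{NP} R. Nickl and G. P. Paternain (2023). On some information-theoretic aspects of non-linear statistical inverse problems. \emph{Proceedings of the International Congress of Mathematicians 2022}. EMS Press.

\bibitem{Romer} G. R{\o}mer (2024). Valid credible ellipsoids for linear functionals by a renormalized Bernstein--von Mises theorem. arXiv:2409.10947.

\bibitem{Rosa} P. Rosa (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem{Talagrand} M. Talagrand (2011). \emph{Mean Field Models for Spin Glasses, Volume I}. Springer.

\bibitem{vdV} A. W. van der Vaart (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}
\end{document}
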